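\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\title{Quadratic forms for a 1-form on a non-isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ebeling and Gusein-Zade defined quadratic forms for a 1-form on an isolated complete intersection singularity as limits of sums over the zeroes of the 1-form on a smoothing. We bound such sums by a volume integral, for arbitrary singularities. It follows that the limits exist on every complete intersection which is log canonical outside the origin. We prove the converse for surfaces and, after multiplication by a pair of planes, in all dimensions.
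\end{abstract}

\section*{Introduction}

Let $\omega=\sum A_i\,dx_i$ be a holomorphic 1-form on $(\CC^n,0)$ with an isolated zero. A generic perturbation splits this zero into non-degenerate ones $P_1,\dots,P_\nu$. The Jacobian $J=\det(\partial A_i/\partial x_j)$ is in general small at these points. Nevertheless the sum $\sum\varphi(P_i)/J(P_i)$ has a finite limit for every holomorphic $\varphi$. This limit, the Grothendieck residue, gives the quadratic form of D.~Eisenbud, H.~Levine and G.~Khimshiashvili \cite{EL,Kh}.

Now let $V=f^{-1}(0)$, $f:(\CC^n,0)\to(\CC^k,0)$, be a complete intersection. Deform it to manifolds $V_\eps=f_\eps^{-1}(0)$ and deform $\omega$ to $\omega_\eps$. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG} considered the sum
\begin{equation}\label{sum}
R_\varphi(\eps)=\sum_{i=1}^{\nu}\frac{\varphi(P_i)}{\widetilde J_\eps(P_i)}
\end{equation}
over the zeroes of $\omega_\eps$ on $V_\eps$, where the Jacobian $\widetilde J_\eps$ is taken with respect to the volume form $\sigma=dx/df_\eps$. Their main result \cite[Theorem~1]{EG} says that $R_\varphi$ extends holomorphically to $\eps=0$ if $V$ and $\omega$ have isolated singularities. From it they obtained a quadratic form $Q^{\calA}_{V;\omega}$ on functions and a quadratic form $Q^{\Omega}_{V;\omega}$ on differential forms. Related constructions had been given for curves by J.~Montaldi and D.~van~Straten \cite{MvS} and for isolated surface singularities by O.~Klehn \cite{Kl}.

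The proof in \cite{EG} passes to a versal deformation and reduces the question to one singular point of type $A_1$. For a non-isolated singularity this reduction is not available, and the statement fails already for the cuspidal edge. Here we show that it is governed by the log canonical threshold $c_x(f)\le k$. The 1-form is still supposed to have an isolated singular point (see Section~\ref{S1}), but the singular locus of $V$ may have any dimension.
\begin{enumerate}
\item If $V\setminus\{0\}$ is log canonical, i.e.\ $c_x(f)=k$ at its points, then $R_\varphi$ extends holomorphically for every smoothing (Theorem~\ref{main}). If the singularities of $V\setminus\{0\}$ are rational, the limit does not depend on the smoothing (Theorem~\ref{indep}).
\item For smoothings with non-singular total space, such as $f_\eps=f-\eps$, it is enough that $c_x(f)>k-\frac12$ on $V\setminus\{0\}$ (Theorem~\ref{main}). This bound is sharp.
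\item A complete intersection germ $W$ is log canonical if and only if the extension property holds for $W\times N$, where $N$ is the union of two planes in $\CC^3$ (Theorem~\ref{stable}). A reduced complete intersection surface has this property at all its points if and only if it is log canonical outside a discrete set (Theorem~\ref{surf}).
\end{enumerate}

We also show that $Q^\Omega_{V;\omega}$ is defined for a smoothing of an arbitrary germ, complete intersection or not. For a reduced germ it does not depend on the smoothing (Theorem~\ref{forms}).

The positive results come from one inequality (Theorem~\ref{est}), which bounds the sum (\ref{sum}) by the integral of $|\varphi||\sigma|^2$ over a part of $V_\eps$ far from the origin. Its proof applies the classical integral formula for the residue \cite{GH} in the logarithmic tangent bundle of a resolution. The use of the Koszul complex for sections with non-isolated zeroes follows H.-L.~Chang and M.-L.~Li \cite{CL}. The bounds for volumes rest on results of J.-P.~Demailly and J.~Koll\'ar \cite{DK} and of T.~Ohsawa and K.~Takegoshi \cite{OT}.

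We do not know whether the factor $N$ in item 3 can always be replaced by a line, nor whether the statement about surfaces holds in higher dimensions.

\section{Residues of a 1-form on a smoothing}\label{S1}

Let $X$ be a complex manifold of dimension $d\ge1$ with local coordinates $y_1,\dots,y_d$, and let $dy=dy_1\wedge\dots\wedge dy_d$. A \emph{quadratic differential} is a holomorphic section $\psi=h\,(dy)^{2}$ of the square of the canonical bundle. It defines a measure $|\psi|=|h|\,|dy|^2$, where $|dy|^2$ is the Lebesgue measure. At an isolated zero $P$ of a holomorphic 1-form $\omega=\sum A_i\,dy_i$ one has the Grothendieck residue
$$
\Res_P\frac{\psi}{\omega}=\Res_P\frac{h\,dy}{A_1\cdots A_d},
$$
which does not depend on the coordinates. It vanishes for $h\in\langle A_1,\dots,A_d\rangle$, and at a non-degenerate zero it equals $h/\det(\partial A_i/\partial y_j)$. The sum of the residues depends holomorphically on parameters as long as the zeroes are isolated and stay in a compact set (see \cite[Ch.~5]{GH}, \cite[\S5]{AGV}).

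For a $C^\infty$ vector field $\xi=\sum\xi_i\,\partial/\partial y_i$ with $\omega(\xi)=1$, put
$$
\Theta(\xi,\psi)=h\sum_{i=1}^d(-1)^{i-1}\xi_i\bigwedge_{j\ne i}\dbar\xi_j\wedge dy .
$$
This form is independent of the coordinates. It is closed because $\sum A_i\dbar\xi_i=0$. Suppose that $\omega$ has finitely many zeroes, that $\chi$ is a smooth function with compact support equal to $1$ near them, and that $\xi$ is defined near the support of $d\chi$. Then
\begin{equation}\label{int}
\sum_P\Res_P\frac\psi\omega=C_d\int_X\dbar\chi\wedge\Theta(\xi,\psi)
\end{equation}
with a universal constant $C_d$. Indeed, by a partition of unity we can extend $\xi$ to the complement of the zeroes so that $\xi_i=\overline{A_i}/\sum|A_j|^2$ near each of them. Then (\ref{int}) follows from the Stokes theorem and the Bochner--Martinelli representation of the residue \cite[Ch.~5, \S1]{GH}.

Let $B\subset\CC^n$ be a small ball around the origin and $S\subset\CC^M$ a small neighbourhood of the origin. Let $\calV\subset B\times S$ be a reduced analytic subspace of pure dimension $d+M$ whose fibres $V_\eps$, $\eps\in S$, have dimension $d$. The fibre $V=V_0$ may be non-reduced. We call $\calV$ a \emph{smoothing} of $V$ if, over the complement of a hypersurface $\Sigma\ni0$ in $S$, the space $\calV$ is non-singular and its projection to $S$ is a submersion. Let $\omega_\eps=\sum A_i(x,\eps)\,dx_i$ be a holomorphic deformation of a 1-form $\omega=\omega_0$.

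A point $x\in V$ is a \emph{singular point} of $\omega$ (with respect to the smoothing) if $\omega(x)$ vanishes on a limit of tangent spaces $T_{x_j}V_{\eps_j}$, where $(x_j,\eps_j)\to(x,0)$, $\eps_j\notin\Sigma$. At a non-singular point of $V$ this just means that $\omega|_V$ vanishes. We always suppose that $\omega$ has an \emph{isolated singular point}, i.e.\ that it has no singular points on $V\setminus\{0\}$. For an isolated singularity this is the hypothesis of \cite{EG}. In general it holds if, outside the origin, $\omega$ has no zeroes on the strata of a stratification of $V$ satisfying Thom's condition for the family.

Fix a shell $K=\{r_1\le|x|\le r_2\}\subset B$, $0<r_1<r_2$. After shrinking $S$, there is $\kappa>0$ such that
\begin{equation}\label{lower}
\|\omega_\eps|_{T_xV_\eps}\|>\kappa\quad\text{for } x\in V_\eps\cap K,\ \eps\notin\Sigma .
\end{equation}
Let $\alpha$ be a 1-form with constant coefficients, $\|\alpha\|<\kappa$, and let $\eps\notin\Sigma$. The zeroes of $\omega_\eps-\alpha$ on $V_\eps\cap\{|x|<r_2\}$ form a compact analytic set, hence a finite one. For a quadratic differential $\psi$ on $V_\eps$ we denote the sum of the residues at them by $R(\psi,\eps,\alpha)$, and we put $R(\psi,\eps)=R(\psi,\eps,0)$. For $\alpha=0$ the zeroes tend to the origin as $\eps\to0$. Their number, counted with multiplicities, is denoted by $\nu$.

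Let $M=1$, so that $\Sigma=\{0\}$, and write $t$ for the parameter. After a small shrinking there is a composition of blow-ups $\pi:Y\to\calV$ such that $Y$ is non-singular, $Y_0=\{t=0\}$ has simple normal crossings, and $\pi$ is an isomorphism over the non-singular points of the fibres (Hironaka; see \cite{Wl}). We call $Y$ a \emph{resolution} of the smoothing. Near a point of $Y_0$ there are coordinates $z_0,\dots,z_d$ centred at it with
\begin{equation}\label{chart}
t=z_0^{m_0}\cdots z_l^{m_l},\qquad m_i>0 .
\end{equation}
The holomorphic vector fields on $Y$ which annihilate $t$ are the sections of a vector bundle $T$ of rank $d$, with the local basis
$$
e_i=z_i\frac{\partial}{\partial z_i}-\frac{m_i}{m_0}z_0\frac{\partial}{\partial z_0}\quad(1\le i\le l),\qquad
e_i=\frac{\partial}{\partial z_i}\quad(l<i\le d).
$$
On a fibre with $t\ne0$ these are the coordinate vector fields of the coordinates
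\begin{equation}\label{logc}
y_i=\log z_i\quad(1\le i\le l),\qquad y_i=z_i\quad(l<i\le d).
\end{equation}
The 1-form $\omega_t-\alpha$ defines a holomorphic section of $T^*$. Let $Z_\alpha$ be its set of zeroes on $Y_0$. At a point of $Z_\alpha$ the pull-back of $\omega-\alpha$ to the stratum $z_0=\dots=z_l=0$ vanishes. The analytic set $\pi(Z_\alpha)$ contains all singular points of $\omega-\alpha$.

\begin{lemma}\label{generic}
Let $p:E\to B$ be a holomorphic map of a complex manifold. For all $\alpha$ outside a countable union of complex submanifolds of dimension less than $n$, the map $p$ sends the zeroes of $p^*(\omega-\alpha)$ to a countable set.
\end{lemma}

\begin{proof}
By the rank theorem and induction on the dimension, $E$ is a countable union of submanifolds, each of which is mapped submersively onto a submanifold $L_j\subset B$. If $p^*(\omega-\alpha)$ vanishes at a point over $x$, then $\omega(x)-\alpha$ is conormal to some $L_j$ at $x$. The conormal bundle of $L_j$ has dimension $n$. Hence the map $(x,\beta)\mapsto\omega(x)-\beta$ from this bundle to $\CC^{n*}$ has countable fibres over its regular values. Its critical values are covered by countably many submanifolds of dimension less than $n$, again by the rank theorem.
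\end{proof}

We apply the lemma to the strata of $Y_0$ and call the forms $\alpha$ given by it \emph{regular}. For them $\pi(Z_\alpha)$ is countable. In particular, all singular points of $\omega-\alpha$ are then isolated, whatever $\omega$ is.

\begin{theorem}\label{est}
For a one-parameter smoothing satisfying {\rm(\ref{lower})} there are constants $C,\delta>0$ such that, for $0<|t|<\delta$ and for every quadratic differential $\psi$ on $V_t$,
$$
|R(\psi,t)|\le C\int_{V_t\cap K}|\psi| .
$$
\end{theorem}

\begin{proof}
The forms $a$ such that $e^{i\theta}a$ is not regular for some real $\theta$ are covered by images of countably many real manifolds of dimension at most $2n-1$. So we can choose $a$ with $\|a\|<\kappa$ such that the whole circle $\{e^{i\theta}a\}$ consists of regular forms.

Let $\alpha_0$ lie on this circle. Since $\pi(Z_{\alpha_0})$ is countable, it misses a sphere $|x|=r$ with $r_1<r<r_2$. Since $\pi$ is proper, there is a small $\delta>0$ such that, for $\|\alpha-\alpha_0\|\le\delta$, the section $\omega_t-\alpha$ of $T^*$ has no zeroes on the compact set
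$$
\pi^{-1}\{\,r-\delta\le|x|\le r+\delta,\ |t|\le\delta\,\}.
$$
With the help of a Hermitian metric on $T$ we find on this set a section $\xi=\sum\xi_ie_i$ with $(\omega_t-\alpha)(\xi)=1$, which is smooth jointly in the point and in $\alpha$. Let $\chi(x)$ be a smooth function equal to $1$ for $|x|\le r-\delta/2$ and to $0$ for $|x|\ge r+\delta/2$.

Apply (\ref{int}) on $V_t\cap\{|x|<r_2\}$. In the coordinates (\ref{logc}) we have
$$
\dbar\xi_i=\sum_j\overline e_j(\xi_i)\,d\overline y_j,\qquad \dbar\chi=\sum_j\overline e_j(\chi)\,d\overline y_j .
$$
The functions $\xi_i$, $\overline e_j(\xi_i)$, $\overline e_j(\chi)$ are smooth on the chart of $Y$, including the points of $Y_0$. Finitely many charts are needed. So the integrand in (\ref{int}) is bounded by a constant multiple of $|\psi|$, and
$$
|R(\psi,t,\alpha)|\le C\int_{V_t\cap K}|\psi|
$$
for small $t\neq0$ and all $\alpha$ near $\alpha_0$. By compactness this holds, with common constants, on the whole circle. The function $\zeta\mapsto R(\psi,t,\zeta a)$ is holomorphic for $|\zeta|\le1$. The maximum principle gives the inequality for $\zeta=0$.
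\end{proof}

\begin{corollary}\label{crit}
Let $\psi$ depend holomorphically on $t\ne0$. If the function $|t|^{-1}\int_{V_t\cap K}|\psi|$ is integrable near $t=0$, then $R(\psi,t)$ has a removable singularity at $t=0$.
\end{corollary}

\begin{proof}
Let $m(\rho)$ be the mean of $|R(\psi,t)|$ over the circle $|t|=\rho$. By Theorem~\ref{est}, $\int_0 m(\rho)\,d\rho$ converges. The Laurent coefficients of $R$ satisfy $|a_{-j}|\rho^{-j}\le m(\rho)$, so they vanish for $j\ge1$.
\end{proof}

\begin{remark}
For $M>1$, choose coordinates $\eps=(\eps',t)$ such that $\Sigma$ does not contain the $t$-axis. The Cauchy integral of $R$ over a small circle $|t|={\rm const}$ is holomorphic near $\eps=0$. It extends $R$ as soon as $R$ has removable singularities on almost every line $\eps'={\rm const}$. The inequality (\ref{lower}) holds on these lines, so Corollary~\ref{crit} can be used at each of their points in $\Sigma$.
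\end{remark}

\section{The quadratic form on functions}\label{S2}

Let $V_\eps=f_\eps^{-1}(0)$, where $f_\eps:B\to\CC^k$ is a deformation of $f=f_0$, $\dim V=d=n-k$, and $0$ is a regular value of $f_\eps$ for $\eps\notin\Sigma$. Smoothings of complete intersections will be understood in this sense. The volume form $\sigma$ on $V_\eps$ is defined by $df_{1\eps}\wedge\dots\wedge df_{k\eps}\wedge\sigma=dx$. For a holomorphic germ $\varphi(x,\eps)$ put
$$
R_\varphi(\eps)=R(\varphi\sigma^2,\eps).
$$
When the zeroes of $\omega_\eps$ on $V_\eps$ are non-degenerate, this is the sum (\ref{sum}).

The \emph{log canonical threshold} $c_x(f)$ is the supremum of the numbers $c$ for which $|f|^{-2c}$ is integrable near $x$. For $x\in V$ it is at most $k$, and we say that $V$ is \emph{log canonical} at $x$ if $c_x(f)=k$. For normal varieties this is the usual notion \cite{EM}. It includes rational singularities and also normal crossing divisors. We use three facts from \cite{DK}.
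\begin{itemize}
\item The threshold is computed on a log resolution of the ideal $\langle f\rangle$ as the minimum of the ratios of log discrepancies to multiplicities. In particular the points where $V$ is not log canonical form an analytic set \cite[1.7]{DK}.
\item The threshold of a sum of ideals in separate variables is the sum of their thresholds \cite[\S2]{DK}.
\item If $c<c_x(f)$ for all $x\in K$, then the integrals of $|f_\eps|^{-2c}$ over some neighbourhood of $K$ are uniformly bounded for small $\eps$ \cite[0.2]{DK}.
\end{itemize}

\begin{theorem}\label{main}
Let $\omega$ have an isolated singular point, and let one of the following conditions hold:
\begin{enumerate}
\item[\rm(a)] $V\setminus\{0\}$ is log canonical;
\item[\rm(b)] the map $(x,\eps)\mapsto f_\eps(x)$ is a submersion and $c_x(f)>k-\frac12$ for all $x\in V\setminus\{0\}$.
\end{enumerate}
Then, for every $\varphi$, the function $R_\varphi(\eps)$ extends holomorphically to $(\CC^M,0)$.
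\end{theorem}

\begin{proof}
(a) Let $D(\eps)$ be a reduced equation of $\Sigma$ and $\rho=|D(\eps)|$. On $\calV$ the $(k\times k)$-minors of $\partial f_\eps/\partial x$ have common zeroes only where $D=0$. By the Nullstellensatz there is $\ell$ such that, for small $\eps\notin\Sigma$, at each point of $V_\eps\cap K$ one of the minors has absolute value at least $\rho^\ell$. Choose $c<k$ with $(4\ell+4)(k-c)=\frac12$. For small $\eps$ the integrals of $|f_\eps|^{-2c}$ over a neighbourhood $U$ of $K$ are bounded.

Fix a minor $\Delta=\det(\partial f_\eps/\partial x')$, where $x=(x',x'')\in\CC^k\times\CC^d$. Let $V^\Delta$ be the part of $V_\eps\cap K$ where $|\Delta|\ge\rho^\ell$, and let $p=(p',p'')\in V^\Delta$. The inverse of the matrix $\partial f_\eps/\partial x'$ at $p$ is $O(\rho^{-\ell})$, and the second derivatives of $f_\eps$ are bounded. Therefore, for small $\rho$, the map $x'\mapsto f_\eps(x',p'')$ is injective on the ball $|x'-p'|<2\rho^{\ell+1}$, and its Jacobian there is at most $2|\Delta(p)|$ in absolute value. Moreover, the image of the concentric ball of radius $\rho^{\ell+1}$ contains the ball $|z|<\rho^{2\ell+2}$. The integral of $|f_\eps|^{-2c}$ over this concentric ball is thus at least
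$$
\frac1{4|\Delta(p)|^2}\int_{|z|<\rho^{2\ell+2}}|z|^{-2c}\,|dz|^2={\rm const}\cdot\frac{\rho^{1/2}}{|\Delta(p)|^2}.
$$
By the injectivity, these balls are disjoint for different $p$ with the same $p''$. Since $\sigma=\pm dx''/\Delta$, integration over $p''$ gives
$$
\rho^{1/2}\int_{V^\Delta}|\sigma|^2\le{\rm const}\int_U|f_\eps|^{-2c}.
$$
Hence $\int_{V_\eps\cap K}|\sigma|^2=O(|D(\eps)|^{-1/2})$. On almost every line $\eps'={\rm const}$ the zeroes of $D$ are simple, and Corollary~\ref{crit} applies.

(b) For small $\eps$ we have $c_x(f_\eps)>k-\frac12$ on $K$. By the Sard theorem, for almost every $\eps'$ the equations $f_{(\eps',t)}(x)=0$ have independent differentials and define a manifold $\calV'\subset\CC^{n+1}$. Let $\eps=(\eps',t_0)\in\Sigma$ and $x\in V_\eps\cap K$. We compute the threshold of the ideal $\langle f_{(\eps',t)},t-t_0\rangle=\langle f_\eps,t-t_0\rangle$ at $(x,t_0)$ in two ways. Taking the components of $f_{(\eps',t)}$ as $k$ of the coordinates, we get
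$$
k+c_{(x,t_0)}\bigl((t-t_0)|_{\calV'}\bigr)=c_x(f_\eps)+1>k+\tfrac12 .
$$
So $|t-t_0|^{-1}$ is integrable on $\calV'$ near $(x,t_0)$. The form $\sigma\wedge dt$ is a holomorphic volume form on $\calV'$. By the Fubini theorem the condition of Corollary~\ref{crit} is satisfied.
\end{proof}

If $V$ has an isolated singularity, (a) holds automatically, and we recover \cite[Theorem~1]{EG}. As in that paper, let $R(\varphi)=R_\varphi(0)$. Let $\calA_{V;\omega}$ be the quotient of $\calO_{\CC^n,0}$ by the components of $f$ and the coefficients of the form $df_1\wedge\dots\wedge df_k\wedge\omega$. For a non-isolated singularity this algebra has infinite dimension.

\begin{proposition}\label{descent}
Under the conditions of Theorem~\ref{main}, $R(\varphi)$ depends only on the class of $\varphi(x,0)$ in $\calA_{V;\omega}$. The quadratic form $Q^{\calA}_{V;\omega}(\varphi_1,\varphi_2)=R(\varphi_1\varphi_2)$ has rank at most $\nu$.
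\end{proposition}

\begin{proof}
The map $\varphi\mapsto R_\varphi$ is linear over $\calO_{\CC^M,0}$ and takes values in this ring. So $R$ vanishes on the ideal generated by the parameters. Each defining relation of $\calA_{V;\omega}$ has a deformation whose restriction to $V_\eps$ lies locally in the ideal of the coefficients of $\omega_\eps|_{V_\eps}$. All residues vanish on this ideal. Finally, for $\eps\notin\Sigma$ the form $R_{\varphi_1\varphi_2}(\eps)$ factors through the sum of the local algebras of the zeroes, which has dimension $\nu$. The rank cannot increase in the limit.
\end{proof}

A normal complete intersection has \emph{rational} singularities if and only if $\sigma$ extends holomorphically to a resolution \cite[\S5.1]{KM}. We shall need the extension theorem of \cite{OT} in the following form. Let $s$ be a bounded holomorphic function without critical points on a Stein manifold, and let $\phi$ be plurisubharmonic. If $\eta$ is a holomorphic form of top degree on $\{s=0\}$ with $\int e^{-\phi}|\eta|^2<\infty$, then $\eta\wedge ds$ extends to a holomorphic form $\widetilde\eta$ of top degree with $\int e^{-\phi}|\widetilde\eta|^2<\infty$.

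\begin{theorem}\label{indep}
Suppose that, in case {\rm(a)} of Theorem~\ref{main}, the singularities of $V\setminus\{0\}$ are rational. Then the linear function $R$ depends only on $f$ and $\omega$: it is the same for all smoothings with respect to which $\omega$ has an isolated singular point and for all deformations of $\omega$.
\end{theorem}

\begin{proof}
Restricting to general lines through the origin, we have to compare two one-parameter smoothings. Including $\alpha$ among the parameters, we see from Theorem~\ref{main} that $\lim_{t\to0}R(\varphi\sigma^2,t,\alpha)$ is holomorphic in $\alpha$. So it is enough to compare these limits for almost all small $\alpha$. For each smoothing choose a resolution $Y$ on which the components of the strict transform $\widetilde V$ of $V$ are disjoint. The other components of $Y_0$ lie over $\Sing V$; we call them exceptional.

\emph{Step 1. Over a neighbourhood of $K$, the form $\sigma$ is a holomorphic section of $\Lambda^dT^*$ which vanishes on the exceptional components.} This is a case of inversion of adjunction, and we give the usual analytic argument. Let $p\in V\cap K$ and let $\Delta$ be a $(k\times k)$-minor of $\partial f_t/\partial x$ which is not identically zero on $(V,p)$. By rationality $|\Delta|^{-2\tau}|\sigma|^2$ is integrable on $V$ near $p$ for some $\tau>0$.

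Make the base change $t=s^e$, and let $U$ be a small Stein neighbourhood of $p$ in the new total space. It is a complete intersection which is non-singular outside $\Sing V$, so it is normal. The extension theorem on $U\setminus\{\Delta=0\}$ gives a holomorphic function $a$, equal to $1$ for $s=0$, with
$$
\int|a|^2|\Delta|^{-2\tau}|\sigma\wedge ds|^2<\infty .
$$
Being locally square integrable, $a$ extends to the non-singular part of $U$, and then to $U$. We have $a(p)=1$. Hence $|\Delta|^{-2\tau}|t|^{2/e}|\sigma\wedge dt/t|^2$ is integrable on $\calV$ near $p$. For a component $E$ of $Y_0$ which meets $\pi^{-1}(p)$ this means that
$$
\ord_E\sigma+\frac1e\ord_Et>\tau\ord_E\Delta .
$$
Letting $e\to\infty$ we obtain the assertion, since $\Delta$ vanishes on $\Sing V$.

\emph{Step 2. Passage to the limit.} Let $X$ be a resolution of $V$ which dominates the two strict transforms. By Lemma~\ref{generic}, for almost every $\alpha$ there is a sphere in the interior of $K$ over which $\omega'=\omega-\alpha$ has no zeroes, either on $X$ or as a section of $T^*$ on one of the two divisors $Y_0$. Take $\chi$ and $\xi$ as in the proof of Theorem~\ref{est}, with the same $\chi$ for both smoothings.

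Number the coordinates in a chart (\ref{chart}) so that $z_1,\dots,z_l$ define exceptional components. By Step~1, $\sigma=h\,dz_1\wedge\dots\wedge dz_d$ with $h$ holomorphic. Either $h$ vanishes for $z_0=0$, or $\{z_0=0\}\subset\widetilde V$ and $m_0=1$. The integrand in (\ref{int}) has the form
$$
b\,h^2\,\frac{(z_1\cdots z_l)^2}{|z_1\cdots z_l|^2}\,|dz_1\wedge\dots\wedge dz_d|^2
$$
with $b$ smooth. The fibre $V_t$ has at most $m_0$ points over a given $(z_1,\dots,z_d)$, and at them $z_0\to0$ as $t\to0$ if $z_1\cdots z_l\ne0$. A partition of unity and dominated convergence give
\begin{equation}\label{limit}
\lim_{t\to0}R(\varphi\sigma^2,t,\alpha)=C_d\int_{\widetilde V}\dbar\chi\wedge\Theta(\xi,\varphi\sigma^2).
\end{equation}
Here $\xi$, being a section of $T$, restricts to a smooth vector field on $\widetilde V$.

\emph{Step 3. Comparison} (cf.\ \cite[\S3]{CL}). On smooth forms over a neighbourhood of the support of $d\chi$ in $\widetilde V$, consider the differential $\nabla=\dbar+\omega'\wedge$ and the contraction $\iota$ with $\xi$. We have $\nabla\iota+\iota\nabla=1+\mathcal N$, where $\mathcal N=\dbar\iota+\iota\dbar$ has bidegree $(-1,1)$ and commutes with $\nabla$. So $\iota(1+\mathcal N)^{-1}$ is a contracting homotopy. The form $\gamma=\iota(1+\mathcal N)^{-1}\sigma$ satisfies
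$$
\nabla\gamma=\sigma,\qquad \gamma^{0,d-1}\wedge\varphi\sigma=\pm(d-1)!\,\Theta(\xi,\varphi\sigma^2),
$$
with a sign depending only on $d$. Pull back to $X$ the forms $\gamma_1,\gamma_2$ obtained from the two smoothings. Their difference is $\nabla$-closed. It is $\nabla$-exact, because $\omega'$ has no zeroes on this part of $X$ either. Therefore $\gamma_1^{0,d-1}-\gamma_2^{0,d-1}$ is $\dbar$-exact. By the Stokes theorem the two integrals (\ref{limit}) are equal.
\end{proof}

\begin{example}\label{Ex1}
Let $k=1$, $f=\sum_{i=1}^d x_i^{a_i}/a_i$, $a_i\ge2$, on the space with coordinates $x_1,\dots,x_d,y$, and let $\omega=dy$. Put $\theta=\sum1/a_i$. Along the $y$-axis the threshold is $\min(1,\theta)$. Let $m=a_1\cdots a_d$, $w_i=t^{-m/a_i}x_i$, and
$$
f_t=t^m(g(w)-y),\qquad g(w)=\sum_{i=1}^d\Bigl(\frac{w_i^{a_i}}{a_i}-w_i+1-\frac1{a_i}\Bigr).
$$
This is a polynomial deformation of $f$, and $V_t$ is the graph of $g$. The norm of $dy$ on $V_t$ can tend to zero only if $w_i^{a_i-1}\to1$ for all $i$. Then $x\to0$ and $y$ approaches the finite set of critical values $\sum(1-1/a_i)(1-w_i)$ of $g$. Such a value is zero only for $w=(1,\dots,1)$. So the singular point is isolated and $\nu=1$. Since $\sigma=\pm t^{m(\theta-1)}dw$,
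$$
R_1(t)=\frac{t^{2m(\theta-1)}}{(a_1-1)\cdots(a_d-1)} .
$$
For $\theta<1$ there is a pole. This includes the cuspidal edge, $(a_1,a_2)=(2,3)$, and thresholds $d/(d+1)$ arbitrarily close to $1$. For $\theta=1$ the limit is not zero, whereas $dy$ has no singular points for the smoothing $f-t$. So Theorem~\ref{indep} does not extend to log canonical singularities.
\end{example}

\begin{example}
Let $f=x_1^4+2yx_1^2x_2^2+x_2^4$, $f_\eps=f-\eps$, and $\omega=dH$ with $H=x_1+y^2/2$. The surface $V$ is reduced and consists of four sheets through the $y$-axis, along which the threshold is $\frac12$. Outside this axis $\omega$ does not vanish on the tangent vector $x_1\partial/\partial x_1+x_2\partial/\partial x_2$. On the axis all limits of tangent planes contain $\partial/\partial y$, because $|\partial f/\partial y|\le{\rm const}\,|x|\,|\partial f/\partial x|$. So the singular point of $\omega$ is isolated.

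The zeroes of $\omega$ on $V_\eps$ near the origin are the points $x_2=y=0$, $x_1=a$ with $a^4=\eps$. Give the local coordinates $x_2,y$ the weights $1,2$. Up to terms of higher weight,
$$
H=a+\frac12\Bigl(y-\frac{x_2^2}{2a}\Bigr)^2-\frac{a+2}{8a^3}x_2^4,\qquad \sigma=\frac{dx_2\wedge dy}{4a^3}.
$$
The function $\varphi=y$ has the weight of the Hessian, so the higher terms do not affect its residue. We get
$$
R_y(\eps)=-\sum_{a^4=\eps}\frac1{16a^4(a+2)}=-\frac{2}{\eps(16-\eps)} .
$$
Adding $k-1$ new variables and taking them as new equations, we see that the bound $k-\frac12$ in Theorem~\ref{main} is sharp for every $k$.
\end{example}

\section{Singularities which are not log canonical}

We say that a complete intersection germ has the \emph{extension property} if $R_\varphi$ extends holomorphically for every smoothing, every deformation of a 1-form with an isolated singular point, and every $\varphi$. A change of the equations multiplies $\sigma$ by a unit and does not affect this property.

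\begin{lemma}\label{pole}
Let $W=f^{-1}(0)\subset(\CC^n,0)$ be a complete intersection of dimension $d=n-k\ge1$ with $c_0(f)<k$. Then there are a one-parameter smoothing of $W$, a resolution $Y$, and a component $E$ of $Y_0$ of multiplicity one lying over the origin, such that $\sigma$ has a pole along $E$.
\end{lemma}

\begin{proof}
On a log resolution of the ideal $\langle f\rangle$ there is a point over the origin with coordinates $z_1,\dots,z_n$ in which $f$ is divisible by $\prod z_i^{m_i}$, the form $dx$ is a unit times $\prod z_i^{a_i-1}dz$, and $a_1<km_1$. Substitute $z_1=t^bw_1$ and $z_i=tw_i$ for $i>1$, with $b$ large and $w$ close to ${\bf1}=(1,\dots,1)$. We get a holomorphic map $x(w,t)$ with $x(w,0)=0$ such that
$$
\det(\partial x/\partial w)=t^A\cdot{\rm unit},\qquad t^m\text{ divides } f(x(w,t)),\qquad A<km .
$$
Put $x(t)=x({\bf1},t)$ and
$$
f_t(x)=f(x)-f(x(t))+t^mL(x-x(t)),
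$$
where $L:\CC^n\to\CC^k$ is a generic linear map. For small $t\ne0$ the matrix $\partial f_t/\partial x$ has rank $k$ at $x(t)$. By the Sard theorem the equations $f_t(x)=0$ define a manifold transversally at all other points with $t\ne0$. By the curve selection lemma the critical points of $t$ on this manifold do not accumulate at the origin. So we have a smoothing.

The map $G(w,t)=t^{-m}f_t(x(w,t))$ is holomorphic. The component of $\{G=0\}$ which contains the line $w={\bf1}$ has dimension $d+1$ and meets $\{t=0\}$ in a divisor. Over a general point of this divisor its normalization has coordinates $(w'',s)$, where $w=(w',w'')$ is a splitting into $k$ and $d$ of the variables and $t=s^e$. There the form
$$
\sigma={\rm unit}\cdot\frac{t^{A-km}\,dw''}{\det(\partial G/\partial w')}
$$
has a pole along $s=0$.

Take $s$ as the new parameter of the smoothing. Choose a resolution $Y$ on which the preimage of the origin is a union of components of $Y_0$. The map from the $(w'',s)$-space to $Y$ is meromorphic, hence holomorphic at a general point of $\{s=0\}$. Since $s$ is a coordinate, the image of this point lies on only one component $E$ of $Y_0$, and $E$ has multiplicity one. This component lies over the origin. The form $\sigma$ has a pole along it, because its pull-back has one.
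\end{proof}

Let $N$ be the surface $uv=0$ in the space $\CC^3$ with coordinates $u,v,y$.

\begin{theorem}\label{stable}
A complete intersection germ $(W,0)$ of positive dimension is log canonical if and only if $(W\times N,0)$ has the extension property.
\end{theorem}

\begin{proof}
If $W$ is log canonical, so is $W\times N$, by the additivity of the threshold. Then Theorem~\ref{main} applies.

Otherwise take the smoothing $W_t=\{f_t=0\}$ and $E\subset Y$ from Lemma~\ref{pole}. Let $q$ be a general point of $E$, with coordinates $(z,t)$ near it. There $\sigma=h\,dz$, where $h$ is a unit times a negative power of $t$. Near the origin $Y$ is the blow-up of an ideal $\langle h_0,\dots,h_r\rangle$ without zeroes for $t\ne0$. Let $b=\min\ord_Eh_i$, and let $w$ be the collection of the functions $x_j$ and $h_i/t^b$, each diminished by its value at $q$. The closed embedding $(x,t,(h_0:\dots:h_r))$ of $Y$ factors through $(w,t)$ near $q$ and for $t\neq0$. Therefore $(w,t)$ is an embedding near $q$, and every sequence of points with $t\ne0$ along which $(w,t)\to0$ converges to $q$.

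Let $Y'\to Y$ be a further resolution on which the map $(1:w)$ to the projective space is holomorphic. Near a point outside the preimage $O$ of $(1:0)$, we have $w=\widetilde w/\mu$ with $\widetilde w,\mu$ holomorphic and $\widetilde w\ne0$. Let $g=Q(w)$, where $Q$ is a generic quadratic form. Then $g|_E$ has a non-degenerate critical point at $q$. By the Bertini theorem, outside $O$ zero is a regular value of $Q(\widetilde w)$ on each stratum of $Y'_0$.

We claim that a sequence of points of the manifolds $W_t$ along which $x$, $t$, $g$ and $\|dg|_{W_t}\|$ tend to zero converges to $q$. (The norm is taken in the metric of $\CC^n$.) Suppose that it has a limit point $q'\in Y_0'\setminus O$. The function $Q(\widetilde w)=\mu^2g$ vanishes at $q'$. So there is a holomorphic vector field $e$ near $q'$ which annihilates $t$ and has $e(\mu^2g)\ne0$ at $q'$. But
$$
e(\mu^2g)=2\mu\,e(\mu)\,g+\mu^2e(g)
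$$
tends to zero along the subsequence, since $e$ has bounded length in $\CC^n$. This contradiction shows that $w\to0$, which proves the claim.

Choose a compact coordinate neighbourhood $U$ of $q$ in which $g|_E$ has no other critical points. By the claim there is $\delta>0$ such that all points with $|x|,|t|,|g|,\|dg|_{W_t}\|<\delta$ lie in $U$. In $U$ the condition $\|dg|_{W_t}\|\to0$ implies $\partial g/\partial z\to0$. Hence
\begin{equation}\label{conv}
\text{if } |x|,|g|<\delta,\ t\to0,\ \|dg|_{W_t}\|\to0,\text{ then the points tend to } q .
\end{equation}

Now consider the smoothing of $W\times N$ given by the holomorphic equations
$$
f_t(x)=0,\qquad uv=t^{\ell}(y-g(x,t)),\qquad \ell=2b+1,
$$
and the 1-form $\omega=dy$. For $t\ne0$ the fibre is the graph of the function $g+uv/t^\ell$ on $W_t\times\CC^2$. The norm of $dy$ on it tends to zero only if $\|dg|_{W_t}\|$, $u/t^\ell$ and $v/t^\ell$ do. In this case $y-g\to0$. By (\ref{conv}) the origin is an isolated singular point of $\omega$. Moreover, only one zero tends to it, namely the one over the critical point of $g|_{W_t}$ near $q$, with $u=v=0$. In the coordinates $z,u,v$ the volume form is $\pm t^{-\ell}h\,dz\wedge du\wedge dv$ and the Jacobian of $\omega$ is $-t^{-2\ell}\det(\partial^2g/\partial z^2)$. So
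$$
R_1(t)=-\frac{h^2}{\det(\partial^2g/\partial z^2)},
$$
evaluated at this critical point. This function has a pole at $t=0$.
\end{proof}

Thus the log canonical germs form the largest class of complete intersections with the extension property which contains $N$ and is closed under products. For surfaces no auxiliary factor is needed.

\begin{theorem}\label{surf}
Let $V$ be a reduced surface defined by $k$ equations in an open subset of $\CC^{k+2}$. All germs $(V,p)$, $p\in V$, have the extension property if and only if $V$ is log canonical outside a discrete set.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{main}. Suppose that $V$ is not log canonical along a curve $Z$. Near a general point of $Z$ we have $Z=\Sing V$, the curve $Z$ is non-singular, and $df$ has constant rank less than $k$ on it. Choose coordinates $(x,y)\in\CC^{k+1}\times\CC$ with $Z=\{x=0\}$, and change the equations so that $f_k\in\langle x\rangle^2$. Let
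$$
G=f+t\,g(x),\qquad G'=(G_1,\dots,G_{k-1}),
$$
where $g=(g_1,\dots,g_k)$ is generic among the polynomial maps of degree at most $3$ with $g(0)=0$ and $g_k\in\langle x\rangle^2$. Consider the bordered Hessian
$$
H(y,t)=\det\begin{pmatrix}\partial^2G_k/\partial x^2&(\partial G'/\partial x)^T\\ \partial G'/\partial x&0\end{pmatrix}\bigg|_{x=0}.
$$
It is a polynomial in $t$ whose leading coefficient is a non-zero constant. The inequality $H(y,t)\ne0$ means that, for these $y$ and $t$, the surface $G'=0$ is non-singular at $x=0$ and $G_k$ has a non-degenerate critical point on it there. If $H(y,0)\ne0$, then by the Morse lemma $V$ has an equation $uv=a(y)$ in $\CC^3$ near $(0,y)$, and so it is log canonical. Hence $H(y,0)\equiv0$.

Let $\Pi$ be the closure of the set
$$
\{(x,y,t):\ x\ne0,\ G'=0,\ \rk\partial G/\partial x<k\}.
$$
It meets the plane $x=0$ only where $H=0$. At a point $x\ne0$ the 1-jet of $g$ can be arbitrary. So, by transversality, the part of $\Pi\cap\{G_k=0\}$ where $x\ne0$ and $t\ne0$ has dimension at most $(k+3)-k-2=1$. Thus the closure of $\Pi\cap\{G_k=0,\,t\ne0\}$ is at most a curve, and it meets $\{t=0\}$ in a discrete set. Move the origin along $Z$ to a point outside this set such that $0$ is a regular value of $y$ on $V\setminus Z$. By the Nullstellensatz there is $\ell\ge1$ with $|G_k|\ge|t|^\ell$ on $\Pi$ near the origin. Put
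$$
f_t=(G',\,G_k-t^\ell y),\qquad\omega=dy .
$$
For small $t\ne0$ the fibre $V_t$ does not meet $\Pi$ near the origin. So the only point of it where $\rk\partial G/\partial x<k$ is $x=0$, $y=0$. At this point $df_t$ has rank $k$, since $H(0,t)\ne0$. Therefore we have a smoothing, and the origin is the only zero of $\omega$ on $V_t$.

The singular points of $\omega$ lie in the analytic set $\pi(Z_0)$ of Section~\ref{S1}. Each point of $Z_0$ is a critical point of $y$ on a stratum of $Y_0$. So $y$ takes countably many values on $\pi(Z_0)$, and hence vanishes on it near the origin. At the points of $V\cap\{y=0\}$ other than the origin, $V$ is non-singular and $dy|_V\ne0$. So the singular point of $\omega$ is isolated.

Let $\Delta$ be a non-zero maximal minor of $\partial G'/\partial x$ at the origin of $V_t$, and let $z_1,z_2$ be the remaining two of the variables $x_i$. At this point $\sigma=\pm dz_1\wedge dz_2/(t^\ell\Delta)$, and the Hessian of $y=G_k/t^\ell$ in the coordinates $z_1,z_2$ is $\pm H(0,t)/(t^{\ell}\Delta)^2$. Therefore $R_1(t)=\pm1/H(0,t)$ has a pole.
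\end{proof}

\section{The quadratic form on differential forms}

We return to an arbitrary smoothing $\calV$ of an arbitrary germ $(V,0)$, as in Section~\ref{S1}, and to a 1-form $\omega$ with an isolated singular point. Let
$$
\Omega_{V;\omega}=\Omega^d_{V,0}/\omega\wedge\Omega^{d-1}_{V,0}.
$$
In contrast to Section~\ref{S2}, no condition on the singularities of $V$ is needed.

\begin{theorem}\label{forms}
For all $\eta_1,\eta_2\in\Omega^d_{\CC^n,0}$ the function $R(\eta_1\otimes\eta_2,\eps)$ extends holomorphically to $(\CC^M,0)$. Its value at the origin defines a quadratic form $Q^\Omega_{V;\omega}$ of rank at most $\nu$ on $\Omega_{V;\omega}$. If $V$ is reduced, this form depends neither on the smoothing nor on the deformation of $\omega$.
\end{theorem}

\begin{proof}
We may allow $\eta_1,\eta_2$ to depend holomorphically on $\eps$. Restrict the smoothing to a line and take a resolution. The forms $\eta_i$ give holomorphic sections of $\Lambda^dT^*$. So $|\eta_1\otimes\eta_2|\le{\rm const}\,|dy|^2$ in the coordinates (\ref{logc}). On the part of $V_t$ in a chart (\ref{chart}) with $|z_i|\le1$, we have $|t|\le|z_i|\le1$ for $i\le l$. Therefore
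$$
\int_{V_t\cap K}|\eta_1\otimes\eta_2|=O\bigl(\bigl|\log|t|\bigr|^d\bigr),
$$
and Corollary~\ref{crit} gives the extension.

The relations of $\Omega_{V;\omega}$ are the values at $\eps=0$ of the forms $g\eta$, $d_xg\wedge\eta'$ and $\omega_\eps\wedge\eta'$, where $g$ vanishes on $\calV$. All residues vanish on such forms. The second statement now follows as in Proposition~\ref{descent}.

If $V$ is reduced, the exceptional components of $Y_0$ are mapped to the set $\Sing V$ of dimension less than $d$. At a general point of such a component the fibre of $T$ is its tangent space. So the sections $\eta_i$ of $\Lambda^dT^*$ vanish on it. This is the only property of $\sigma$ used in Steps 2 and 3 of the proof of Theorem~\ref{indep}. These steps apply with $\eta_1,\eta_2$ in place of $\sigma,\varphi\sigma$.
\end{proof}

\begin{remark}
Corollary~\ref{crit} also gives a version of Theorem~\ref{main} beyond complete intersections. Let a one-parameter smoothing $\calV$ be normal and $\mathbb Q$-Gorenstein, and let the pair $(\calV,\frac12{\rm div}\,t)$ be Kawamata log terminal outside the origin (see \cite{KM}). Let $\psi$ be a relative quadratic differential such that $\psi\otimes(dt)^2$ is holomorphic on the non-singular part of $\calV$. Then the measure $|t|^{-1}|\psi||dt|^2$ is locally finite outside the origin, so $R(\psi,t)$ has a removable singularity.
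\end{remark}

\end{document}
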